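# Summing the Neumann Series With One Matrix Product per Doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Neumann series $\mathbf I+\mathbf A+\mathbf A^2+\cdots$ is the standard way to approximate $(\mathbf I-\mathbf A)^{-1}$ by matrix products and linear combinations. The classical Schulz iteration spends two products each time the number of terms is doubled. Successive improvements have lowered this coefficient to $1.58$, or to $1.54$ with a numerically optimized kernel, while a degree count gives the lower bound $1$.

We show that the optimal coefficient for summation to a prescribed accuracy is $1$. If the powers of $\mathbf A$ decay like $(1-1/N)^k$, an explicit algorithm reaches residual $\varepsilon$ with $\log_2N+O(\log\log N)+2\log_2\log_2(1/\varepsilon)$ products. If only $\|\mathbf A\|\le1$ is known, the sum of the first $K$ terms is obtained within $\varepsilon$ with $(1+o(1))\log_2K+O(\sqrt{\log(1/\varepsilon)})$ products. Both results hold in every dimension and every induced norm, and neither requires symmetry, normality or transposition. The optimal coefficient for evaluation with zero error remains open.

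## I. Introduction

Many computations require the sum
$$S_K(\mathbf A)=\mathbf I+\mathbf A+\cdots+\mathbf A^{K-1}$$
or its limit $(\mathbf I-\mathbf A)^{-1}$. Examples arise in preconditioning, Markov chains, image rendering and multi-antenna signal processing [5]–[7]. For dense matrices, a product is much more expensive than a linear combination. The cost of a summation scheme is therefore measured by its number of products.

The order of this cost is $\log K$, and the open question has been its leading coefficient. Westreich [2] used about $3\log_2K$ products. Lei and Nakamura [3] reduced this to about $2\log_2K$ and conjectured that their count was optimal. Dimitrov and Donevsky disproved the conjecture (see the account in [5]). The coefficient was then lowered to about $1.9$ in [4], to $1.72$ in [5], [6], and to $1.70$ in [5]. To our knowledge, the best results are those of Sao [7]. They are $5/\log_29\approx1.58$ for exact evaluation, and $6/\log_215\approx1.54$ for approximate inversion with a numerically determined kernel. In the other direction, each product at most doubles the degree, so the coefficient is at least $1$.

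In this paper, we close this gap for summation to a prescribed accuracy. For the infinite series, we give an explicit algorithm whose cost, at fixed accuracy, exceeds the lower bound by only $O(\log\log N)$, where $N$ is the effective length of the series. For the finite sum of an arbitrary contraction, we attain the coefficient $1$ with an error that may be smaller than any fixed power of $1/K$.

The schemes cited above update a partial sum and its residual at every stage. Our schemes run a single quadratic recursion and recover the sum afterwards from a small number of linear combinations of its iterates. The main analytical task is to make this recovery uniform over a complex disk, which is what allows nonnormal matrices to be treated.

### A. Notation

Matrices are written in boldface, and $\|\cdot\|$ is any induced norm. The maximum absolute row sum is $\|\cdot\|_\infty$. We write $\lg=\log_2$. For a polynomial or power series $P=\sum_kc_kx^k$, we set $\|P\|_1=\sum_k|c_k|$; this norm is submultiplicative. All constants denoted by $C$ or hidden in $O(\cdot)$ are absolute. Throughout, $0<\varepsilon\le1/2$.

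## II. Computational Model

We use the cost model of [5], [7]. A *program* starts from $\mathbf I$ and $\mathbf A$. It may form real linear combinations of available matrices at no cost, and the product of two available matrices at unit cost. Arithmetic is exact. A program with $m$ products returns $\mathbf X=P(\mathbf A)$ for a polynomial $P$ of degree at most $2^m$.

### A. The Infinite Series

**Assumption A-1.** For given $N\ge2$ and $M\ge1$, we have $\|\mathbf A^k\|\le M(1-1/N)^k$ for all $k\ge0$.

Every matrix of spectral radius less than one satisfies A-1 for some $N$ and $M$. The goal is
$$\|\mathbf I-(\mathbf I-\mathbf A)\mathbf X\|\le\varepsilon,\tag{1}$$
which implies $\|\mathbf X-(\mathbf I-\mathbf A)^{-1}\|\le\varepsilon\|(\mathbf I-\mathbf A)^{-1}\|$. Let $m_\infty(N,M,\varepsilon)$ be the least cost of a program that achieves (1) whenever A-1 holds, in every dimension and every induced norm.

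### B. The Finite Sum

**Assumption A-2.** The matrix is a contraction: $\|\mathbf A\|\le1$.

This covers stochastic and unitary matrices, for which $\mathbf I-\mathbf A$ may be singular. Let $m_K(\varepsilon)$ be the least cost of a program that achieves $\|\mathbf X-S_K(\mathbf A)\|\le\varepsilon$ whenever A-2 holds.

## III. Review on Radix Schemes

A *Schulz step* [1] improves an approximation $Z$ of $1/W$ by
$$Z\leftarrow Z(2-WZ).\tag{2}$$
It costs two products and squares the residual $1-WZ$. For $W=1-x$ and the initial value $Z=1$, it generates
$$S_{2^n}(x)=\prod_{k=0}^{n-1}\bigl(1+x^{2^k}\bigr).\tag{3}$$

Hyperpower iterations [8] and radix schemes [4]–[7] replace (2) by $Z\leftarrow Z\,T(1-WZ)$, where the *kernel* $T$ agrees with the geometric series in its first $b$ coefficients. If $T$ costs $\mu$ products, each step multiplies the number of correct terms by $b$ and costs $\mu+2$ products. The leading coefficient is therefore $(\mu+2)/\lg b$. The kernels of [7] have $(b,\mu)=(9,3)$ and, up to a small numerical error, $(15,4)$.

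A different improvement, due to Pan and Schreiber [9], rescales each Schulz step. For a general matrix of spectral condition number $\kappa$, it starts from the adjoint and uses about $2\lg\kappa$ products.

### A. Complexity Issues of Radix Schemes

A kernel of cost $\mu$ multiplies the degree of the residual by at most $2^\mu+1$. The coefficient of any fixed kernel is thus at least $(\mu+2)/(\mu+1)>1$. Approaching $1$ in this way would require arbitrarily large kernels of nearly minimal cost, which is the original problem again. The next section avoids kernels by not forming the intermediate partial sums.

## IV. Summation With One Product per Doubling

### A. The Infinite Series

Fix a small $\eta>0$, and put $\rho=1-\eta$ and $\lambda=1+\rho$. We replace repeated squaring by
$$y_0=x,\qquad y_{k+1}=y_k(\eta+\rho y_k).\tag{4}$$
This is the residual recursion of Newton's method for $1/(1-x)$ with damping factor $\rho$. Since $1-y_{k+1}=(1-y_k)(1+\rho y_k)$, we have
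$$(1-x)\prod_{k=0}^{n-1}(1+\rho y_k)=1-y_n.\tag{5}$$

Damping forces every orbit in the closed unit disk to approach $0$ quickly once it has left a neighborhood of $1$. Along a progression $k=j,\,j+p,\,j+2p,\dots$ with a sufficiently large step $p$, the iterates are therefore first close to $1$ and then close to $0$, with at most one intermediate value. For such a sequence,
$$\prod_i(1+\rho y_{j+ip})=1+\rho\sum_iy_{j+ip}\prod_{l<i}(1+\rho y_{j+lp})\approx1+\rho\sum_i\lambda^iy_{j+ip}.$$
The last expression is a linear combination, and so costs nothing. This replaces the $n$ factors in (5) by only $p=O(\log n)$ factors.

**Algorithm 1 (infinite series).**

1. Set $L=\max\{16,\lceil\lg N\rceil\}$, $\eta=1/L$, $n=L+8$ and $p=\min\{n,\lceil5\lg L\rceil+14\}$.
2. Compute $\mathbf Y_k=y_k(\mathbf A)$ for $0\le k<n$ by (4).
3. For $0\le j<p$, form $\displaystyle\mathbf F_j=\mathbf I+\rho\sum_{i\ge0:\ j+ip<n}\lambda^i\,\mathbf Y_{j+ip}$.
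4. Compute $\mathbf X=\mathbf F_0\mathbf F_1\cdots\mathbf F_{p-1}$.
5. Repeat $\ell=\lceil\lg\lg(2MN/\varepsilon)\rceil$ times the update $\mathbf X\leftarrow\mathbf X\bigl(2\mathbf I-(\mathbf I-\mathbf A)\mathbf X\bigr)$.

**Theorem 1.** *Under A-1, the output of Algorithm 1 satisfies (1). The algorithm uses at most*
$$L+5\lg L+2\lg\lg(2MN/\varepsilon)+23$$
*products, where $L=\max\{16,\lceil\lg N\rceil\}$.*

*Proof.* See Appendix B. ∎

**Remark 1.** The matrices $\mathbf F_j$ can be accumulated during step 2. The algorithm then stores $p+O(1)$ matrices and performs $O(L+\ell)$ matrix additions. Thus the saving does not rely on an excessive number of free operations.

### B. The Finite Sum

Under A-2 the power $\mathbf A^K$ need not be small, and the damped recursion does not provide it. Running both the damped and the undamped recursion would again cost two products per doubling. The following result shows that the undamped squares suffice, at the price of a larger lower-order term.

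**Proposition 2.** *Let $N\ge2$ and $n=\lceil\lg(2N)\rceil$. Given $x,x^2,x^4,\dots,x^{2^n}$, one can compute with $O(n^{2/3})$ further products a real polynomial $F$ such that*
$$|1-(1-x)F(x)|\le\tfrac12\qquad\text{for all complex }|x|\le1-\tfrac1{2N}.\tag{6}$$

*Proof.* See Appendix C. ∎

The proof uses lacunary sums of Weierstrass type, whose Hölder scaling is classical [11]. It tracks their inverses along a path with Schulz corrections, an idea familiar from homotopic residual correction [10].

**Theorem 3.** *For every integer $K\ge16$, there is a real polynomial $Q$ with $\|Q-S_K\|_1\le\varepsilon$ that can be computed with*
$$\lg K+O\!\left(\frac{\log K}{\log\log K}+\sqrt{\log(1/\varepsilon)}\right)$$
*products. In particular, $\|Q(\mathbf A)-S_K(\mathbf A)\|\le\varepsilon$ under A-2. If $K$ is a power of two, $\log K/\log\log K$ can be replaced by $(\log K)^{2/3}$.*

*Proof.* See Appendix D. ∎

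### C. Optimality

The standard degree argument remains valid when an error is allowed.

**Theorem 4.** *For $N\ge4$, $M\ge1$ and $K\ge2$,*
$$m_\infty(N,M,\varepsilon)\ge\lg\bigl((N-1)\ln(1/\varepsilon)-1\bigr),\qquad m_K(\varepsilon)\ge\lg(K-1).$$

*Proof.* Let a program with $m$ products compute $P$, and put $D=2^m+1$. Let $\mathbf U$ be a cyclic shift matrix of dimension greater than $\max\{D,K\}$. Then $\|R(\mathbf U)\|_\infty=\|R\|_1$ for every polynomial $R$ of degree at most $\max\{D,K\}$.

For the first bound, take $\mathbf A=r\mathbf U$ with $r=1-1/N$. The polynomial $R(z)=1-(1-rz)P(rz)$ has degree at most $D$ and satisfies $R(1/r)=1$. Hence $\varepsilon\ge\|R\|_1\ge r^D$. Since $\ln(1/r)\le1/(N-1)$, we get $D\ge(N-1)\ln(1/\varepsilon)$.

For the second bound, take $\mathbf A=\mathbf U$. Then $\|P-S_K\|_1\le\varepsilon<1$, which forces $\deg P\ge K-1$. ∎

Combining Theorems 1, 3 and 4 determines the leading coefficient.

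**Corollary 5.** *Fix $M\ge1$, and let $N,K\to\infty$.*

1. *If $\log(1/\varepsilon)\le N^{o(1)}$, then $m_\infty(N,M,\varepsilon)=(1+o(1))\lg N$. For fixed $\varepsilon$, we have $m_\infty(N,M,\varepsilon)=\lg N+O(\log\log N)$.*
2. *If $\log(1/\varepsilon)=o(\log^2K)$, then $m_K(\varepsilon)=(1+o(1))\lg K$.*

**Remark 2.** Step 5 of Algorithm 1 can instead use the exact radix-9 update of [7], which raises the residual to the ninth power with five products. The coefficient $2$ of $\lg\lg(2MN/\varepsilon)$ then becomes $5/\lg9$, with a different additive constant. The corresponding coefficient in Theorem 4 is $1$. We do not close this gap in the accuracy term.

## V. Application Example

Let $\mathbf P$ be the transition matrix of a finite Markov chain, which need not be reversible. For a discount factor $\gamma\in[1/2,1)$, the matrix $\gamma\mathbf P$ satisfies A-1 in the norm $\|\cdot\|_\infty$ with $M=1$ and $N=1/(1-\gamma)$. For fixed $\varepsilon$ and $\gamma\to1$, Algorithm 1 uses
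$$\lg\frac1{1-\gamma}+O\!\left(\log\log\frac1{1-\gamma}\right)$$
products. It gives every row of the discounted occupancy matrix $(1-\gamma)(\mathbf I-\gamma\mathbf P)^{-1}$ within $\varepsilon$ in $\ell^1$.

Similarly, Theorem 3 gives all expected visit counts over $K$ steps, within $\varepsilon$, with $(1+o(1))\lg K$ products. Neither count depends on the number of states. The matrix $\mathbf U$ in the proof of Theorem 4 is stochastic, so both leading terms are optimal even within this class.

## VI. Conclusion

The optimal cost of summing the Neumann series to a prescribed accuracy is asymptotically one matrix product per doubling. This holds for the infinite series and for finite sums of contractions, and it improves the previous coefficients $1.54$ and $1.58$, respectively.

The results are asymptotic and concern exact arithmetic. We have not optimized the lower-order terms and do not claim a gain for short series. Two related coefficients remain undetermined, each between $1$ and $5/\lg9$: that of evaluating $S_K$ with zero error, and that of $\lg\lg(1/\varepsilon)$ in the cost of inversion.

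## Appendix A: Some Useful Results

**Lemma 6 (refinement).** *Suppose that $F$ satisfies (6). Let $X$ be obtained from $F$ by $\ell$ Schulz steps with $W=1-x$, and write $1-(1-x)X=\sum_kc_kx^k$. Then*
$$\sum_k|c_k|(1-1/N)^k\le2N\cdot2^{-2^\ell}.$$

*Proof.* Put $r=1-1/N$ and $r'=1-1/(2N)$. The residual has modulus at most $2^{-2^\ell}$ on $|x|\le r'$. Cauchy's estimate gives $|c_k|\le2^{-2^\ell}(r')^{-k}$, and $\sum_k(r/r')^k=r'/(r'-r)\le2N$. ∎

**Lemma 7 (Paterson and Stockmeyer [12]).** *Every real polynomial of degree at most $q$ can be evaluated with $O(\sqrt q)$ products.*

**Lemma 8 (Yao [13]).** *Let $n\ge2$ and $K\le2^n$. Given $x,x^2,x^4,\dots,x^{2^n}$, the power $x^K$ costs $O(n/\log n)$ further products.*

*Proof.* Let $B=2^{\lceil(\lg n)/2\rceil}$ and write $K=\sum_id_iB^i$ in base $B$. The monomials $U_j=\prod_{i:\,d_i\ge j}x^{B^i}$, computed for $j=B-1,\dots,1$, together cost at most one product per digit. Then $x^K=\prod_jU_j$ costs fewer than $B$ more. ∎

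**Lemma 9 (Runge [14, Ch. 13]).** *If $\Omega\subset\mathbb C$ is compact and has connected complement, every function holomorphic near $\Omega$ is a uniform limit of polynomials on $\Omega$.*

## Appendix B: Proof of Theorem 1

We use the parameters of Algorithm 1. Bernoulli's inequality gives
$$\lambda^k=2^k\Bigl(1-\frac1{2L}\Bigr)^k\ge2^{k-2}\qquad(0\le k\le3L/2).\tag{7}$$
This applies to $k=n$ and $k=p$, because $p\le n=L+8\le3L/2$.

### A. Controlling the Damped Recursion

**Lemma 10.** *For $|x|\le1$, $k\ge0$ and $i\ge1$, we have $|y_k|\le1$ and*
$$|1-y_k|\,|y_{k+i}|\le2\sqrt L\,\lambda^{-i/2}.\tag{8}$$
*Moreover, $|y_n|\le1/8$ for $|x|\le1-1/(2N)$.*

*Proof.* Write $u_k=|y_k|^2$. The identity $|\eta+\rho y|^2=\eta+\rho|y|^2-\eta\rho|1-y|^2$ gives, by induction,
$$u_{k+1}\le u_k(\eta+\rho u_k)\le u_k\le1,$$
$$1-u_{k+1}=(1-u_k)(1+\rho u_k)+\eta\rho\,u_k|1-y_k|^2.$$
If an iterate vanishes, so do all later ones, and the bounds involving them are trivial. We may thus assume that the iterates in question are nonzero, and put $\omega_k=(1-u_k)/u_k$. For $0\le u\le1$,
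$$1+\rho u-\lambda(\eta+\rho u)=\rho^2(1-u)\ge0.$$
Dividing the expression for $1-u_{k+1}$ by $u_{k+1}$ therefore yields
$$\omega_{k+1}\ge\lambda\omega_k+\eta\rho|1-y_k|^2.$$
It follows that $1/u_{k+i}\ge\omega_{k+i}\ge\lambda^{i-1}\eta\rho|1-y_k|^2$. This proves (8), since $\lambda/(\eta\rho)\le4L$.

If $|x|\le1-1/(2N)$, then $\omega_0\ge1/N$. Hence $u_n\le N\lambda^{-n}\le2^{L+2-n}=1/64$ by (7). ∎

### B. Controlling the Linearized Factors

Let $F_j$ be the polynomial formed in step 3, and put
$$\Pi_j=\prod_{i\ge0:\ j+ip<n}(1+\rho y_{j+ip}),\qquad F=\prod_{j<p}F_j,\qquad\Pi=\prod_{j<p}\Pi_j.$$
For $|x|\le1$, each factor $1+\rho y_k$ has modulus at least $\eta$, so $\Pi\ne0$.

**Lemma 11.** *For $|x|\le1$, we have $|F/\Pi-1|\le e^{1/4}-1$.*

*Proof.* If $p=n$, then $F=\Pi$. Otherwise, put $\tau=\lambda^{-p/2}$ and $c=2\sqrt L$. By (7) and the choice of $p$,
$$\tau\le\frac1{64L^{5/2}}.$$
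Fix $j$, and let $a_i=y_{j+ip}$ for $0\le i<\nu$, where $\nu$ is the number of factors of $\Pi_j$. By (8),
$$|1-a_i|\,|a_{i+l}|\le c\tau^l\qquad(l\ge1).\tag{9}$$
Define
$$G_i=1+\rho\sum_{l=i}^{\nu-1}\lambda^{l-i}a_l,\qquad H_i=\prod_{l=i}^{\nu-1}(1+\rho a_l).$$
Then $G_0=F_j$, $H_0=\Pi_j$ and $G_\nu=H_\nu=1$. From $G_i=1+\rho a_i+\lambda(G_{i+1}-1)$, we obtain
$$e_i:=G_i-(1+\rho a_i)G_{i+1}=\rho(1-a_i)(G_{i+1}-1).$$
Thus (9) gives $|e_i|\le c\sum_{l\ge1}\lambda^{l-1}\tau^l\le2c\tau$.

We claim that $|H_i|\ge\eta/2$. A factor with $\operatorname{Re}a_l\ge0$ has modulus at least one, so the claim holds if all factors are of this kind. Otherwise, let $l\ge i$ be the first index with $\operatorname{Re}a_l<0$. Its factor has modulus at least $\eta$. Since $|1-a_l|\ge1$, inequality (9) shows that the product of all later factors has modulus at least $1-\sum_{k\ge1}c\tau^k\ge1/2$. This proves the claim.

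Now $G_i/H_i-G_{i+1}/H_{i+1}=e_i/H_i$, and summing over $i$ gives
$$\left|\frac{F_j}{\Pi_j}-1\right|\le\frac{4\nu c\tau}{\eta}=8\nu L^{3/2}\tau.$$
The numbers $\nu$ for the different $j$ add up to $n\le2L$. Hence $\sum_j|F_j/\Pi_j-1|\le16L^{5/2}\tau\le1/4$. The lemma follows from $\bigl|\prod_j(1+z_j)-1\bigr|\le\exp\bigl(\sum_j|z_j|\bigr)-1$. ∎

### C. Residual and Cost

Let $|x|\le1-1/(2N)$. By (5) and the two lemmas,
$$|1-(1-x)F|=\bigl|y_n-(1-y_n)(F/\Pi-1)\bigr|\le\tfrac18+\tfrac98(e^{1/4}-1)<\tfrac12.$$
Thus $F$ satisfies (6). By Lemma 6 and A-1, the final residual has norm at most $2MN\cdot2^{-2^\ell}\le\varepsilon$.

Steps 2, 4 and 5 cost $n-1$, $p-1$ and $2\ell$ products. The stated count follows from $n=L+8$, $p\le5\lg L+15$ and $\ell\le\lg\lg(2MN/\varepsilon)+1$. ∎

## Appendix C: Proof of Proposition 2

For $n<64$, the polynomial (3) satisfies (6) and has bounded cost. Assume $n\ge64$, and put $a=n^{-1/3}\le1/4$. Write $x_k=x^{2^k}$ and $s=1-x$. For every real $\alpha$, the polynomial
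$$W_\alpha=\sum_{k=0}^n2^{-\alpha k}(1-x_k)$$
is available at no cost. Its modulus behaves roughly like $|s|^\alpha$. We invert it for a small $\alpha$, where this is cheap, follow the inverse up to $\alpha=1/2$, and then recover $1/s$.

All estimates below are uniform in $0<|x|\le1-1/(2N)$. The case $x=0$ of (6) follows by continuity.

### A. Controlling $W_\alpha$

Write $x=e^{-\zeta}$ with $\operatorname{Re}\zeta\ge1/(2N)$ and $|\operatorname{Im}\zeta|\le\pi$. Let $t$ be the least nonnegative integer with $2^t|\zeta|\ge1$, so that $t\le n$. This index depends on $x$ and is used only in the analysis. We claim that
$$|1-x_k|\le2\min\{1,2^{k-t}\},\qquad\operatorname{Re}(1-x_t)\ge0.3.\tag{10}$$

The first bound is trivial for $k\ge t$. For $k<t$, it follows from $|1-x_k|\le2^k|\zeta|$ and $2^{t-1}|\zeta|<1$.

For the second bound, put $\xi=2^t\zeta$. Then $|\xi|\ge1$. Also $|\operatorname{Im}\xi|\le\pi$, because either $t=0$ or $|\xi|<2$. Hence either $\operatorname{Re}\xi\ge0.6$ or $0.8\le|\operatorname{Im}\xi|\le\pi$. In both cases, $\operatorname{Re}x_t\le\max\{e^{-0.6},\cos0.8\}<0.7$.

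Since $|1-x_t|\le2^t|s|$, the bounds (10) also give
$$0.3\le2^t|s|\le2.\tag{11}$$

Put $V(\alpha)=2^{\alpha t}W_\alpha=\sum_k2^{-\alpha(k-t)}(1-x_k)$. Every term has nonnegative real part, so $\operatorname{Re}V(\alpha)\ge0.3$. For $a\le\alpha\le1/2$, the $k$th term has modulus at most $2\cdot2^{-\alpha|k-t|}$. Summing, and differentiating term by term, we get
$$|V(1/2)|\le12,\qquad|V^{(i)}(\alpha)|\le Ca^{-i-1}\quad(i=0,1,2).\tag{12}$$
The principal logarithm of $V$ therefore satisfies $(\log V)''=V''/V-(V'/V)^2=O(a^{-4})$ on $[a,1/2]$.

Choose an equally spaced grid $a=\alpha_0<\alpha_1<\cdots<\alpha_J=1/2$ with $J=\lceil C_0a^{-2}\rceil$. If the absolute constant $C_0$ is large enough, then $\alpha_1\le2a$ and every second difference of $\log V$ on the grid has modulus at most $1/100$. The factor $2^{\alpha t}$ does not affect second differences. Thus, for $1\le i<J$,
$$\frac{W_{\alpha_{i-1}}W_{\alpha_{i+1}}}{W_{\alpha_i}^2}=e^{\theta_i},\qquad|\theta_i|\le\frac1{100}.\tag{13}$$

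### B. Following the Inverse

We construct polynomials $Z_1,\dots,Z_J$ with
$$|1-Z_iW_{\alpha_i}|\le1/100.\tag{14}$$

By the preceding bounds, $\operatorname{Re}W_{\alpha_1}\ge b:=0.3\cdot2^{-2an}$ and $|W_{\alpha_1}|\le B:=C/a$. The constant $Z=b/B^2$ therefore satisfies $|1-ZW_{\alpha_1}|^2\le1-b^2/B^2$. Applying $1+\lceil\lg(5B^2/b^2)\rceil$ Schulz steps brings the residual below $e^{-5}<1/100$. This produces $Z_1$ with $O(an+\log n)$ products.

Given $Z_i$, put $\widehat Z=Z_i^2W_{\alpha_{i-1}}$. By (13) and (14),
$$|1-\widehat ZW_{\alpha_{i+1}}|=|1-(Z_iW_{\alpha_i})^2e^{\theta_i}|\le1.01^2e^{0.01}-1<0.1.$$
One Schulz step applied to $\widehat Z$ gives $Z_{i+1}$ satisfying (14). Each grid step thus costs four products.

Write $W=W_{1/2}$. One more Schulz step applied to $Z_J$ gives a polynomial $Z$ with
$$|1-ZW|\le10^{-4}.\tag{15}$$
The cost so far is $O(an+\log n+a^{-2})=O(n^{2/3})$.

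### C. Recovering $1/s$

We show that $s/W^2$ stays in a fixed compact set avoiding the negative real axis. By conjugation symmetry, we may assume $\varphi=\operatorname{Im}\zeta\in[0,\pi]$. Then $\arg s\in[0,\pi/2]$. Put $\varphi_k=2^k\varphi$ and
$$T_k=\operatorname{Re}(1-x_k)+\operatorname{Im}(1-x_k)=1+|x_k|(\sin\varphi_k-\cos\varphi_k).$$
We claim that
$$\operatorname{Re}W+\operatorname{Im}W=\sum_{k=0}^n2^{-k/2}T_k\ge0.3\cdot2^{-t/2}.\tag{16}$$

Whenever $\varphi_k\le\pi$, we have $T_k\ge\operatorname{Re}(1-x_k)\ge0$. If $\varphi_n\le\pi/2$, then (16) follows from the term $k=t$.

Otherwise, let $m$ be the first index with $\varphi_m>\pi/2$. Then $t\le m\le n$ and $\varphi_m\le\pi$, so $T_m\ge1+|x_m|$. For $k>m$,
$$T_k\ge1-\sqrt2\,|x_m|\ge-(\sqrt2-1)|x_m|.$$
Since $\sum_{k>m}2^{-k/2}\le2^{-m/2}/(\sqrt2-1)$, the terms with $k\ge m$ add up to at least $2^{-m/2}$. The earlier terms are nonnegative. This proves (16) if $t=m$. If $t<m$, the term $k=t$ supplies the required amount.

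The number $V=V(1/2)=2^{t/2}W$ therefore satisfies
$$\operatorname{Re}V\ge0.3,\qquad\operatorname{Re}V+\operatorname{Im}V\ge0.3,\qquad|V|\le12.$$
As $0.3/(12\sqrt2)>1/60$, it follows that
$$-\frac\pi4+\frac1{60}\le\arg V\le\frac\pi2-\frac1{60}.$$
Together with (11), this shows that $s/W^2=2^ts/V^2$ has modulus in $[1/480,\,23]$ and argument in $[-\pi+1/30,\,\pi-1/30]$. By (15), the polynomial $g=sZ^2=(s/W^2)(ZW)^2$ takes its values in
$$\Omega=\{z:\ 10^{-3}\le|z|\le50,\ |\arg z|\le\pi-1/60\}.$$

This fixed compact set has connected complement and does not contain $0$. Lemma 9, applied to $1/z$, gives a fixed polynomial $P$ with $|1-zP(z)|\le1/2$ on $\Omega$. Averaging $P(z)$ with $\overline{P(\bar z)}$ makes its coefficients real.

Finally, set $F=Z^2P(g)$. This costs $O(1)$ more products, and $|1-sF|=|1-gP(g)|\le1/2$. ∎

## Appendix D: Proof of Theorem 3

The formula $S_K=(1-x^K)/(1-x)$ cannot be used at $x=1$. We move its pole slightly outside the unit disk and return to $1$ by a short Taylor expansion.

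Put $\delta=1/K$, $w=1+\delta$ and $N=K+1$, so that $1/w=1-1/N$. The power series $v(x)=\delta/(w-x)$ satisfies $\|v\|_1=1$. Consider
$$H(\theta)=\sum_{k=0}^{K-1}(w-\delta\theta)^{K-1-k}x^k,$$
for which $H(1)=S_K$. We have $(w-\delta\theta-x)H(\theta)=(w-\delta\theta)^K-x^K$ and $w-\delta\theta-x=(w-x)(1-\theta v)$. Hence, as formal power series in $\theta$,
$$H(\theta)=K\bigl((w-\delta\theta)^K-x^K\bigr)\sum_{i\ge0}\theta^iv^{i+1}.$$

Let $q=\lceil\lg(12K/\varepsilon)\rceil$, and let $Q_0$ be the sum of the coefficients of $\theta^0,\dots,\theta^{q-1}$ in $H$. Then
$$Q_0=K\sum_{i=0}^{q-1}(b_i-x^K)v^{i+1},\qquad b_i=\sum_{l<q-i}\binom Klw^{K-l}(-\delta)^l,\tag{17}$$
and $|b_i|\le(w+\delta)^K\le e^2$.

For $j<K$, the $q$th derivative of $(w-\delta\theta)^j$ has modulus at most $(j\delta)^qw^j\le e$ on $[0,1]$. Taylor's theorem, applied to each coefficient of $x^k$ in $H$, and the bound $q!\ge2^{q-1}$ give
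$$\|Q_0-S_K\|_1\le eK/q!\le\varepsilon/2.\tag{18}$$

It remains to approximate $v$ by a polynomial. Compute $x^{2^k}$ for $k\le n=\lceil\lg(2N)\rceil$ with $n$ products. The powers $(x/w)^{2^k}$ are scalar multiples of these. Put $\beta=\varepsilon/(46Kq^2)$. By Proposition 2 and Lemma 6, a further $O(n^{2/3}+\log\log(K/\varepsilon))$ products give a polynomial $X(x/w)$ with
$$\|1-(1-x/w)X(x/w)\|_1\le\beta.$$
The polynomial $\tilde v=(\delta/w)X(x/w)$ equals $v\cdot(1-x/w)X(x/w)$, so $\|\tilde v-v\|_1\le\beta$. For $1\le i\le q$, it follows that
$$\|\tilde v^{\,i}-v^i\|_1\le i\beta(1+\beta)^{i-1}\le eq\beta.$$

Let $Q$ be given by (17) with $\tilde v$ in place of $v$. Then
$$\|Q-Q_0\|_1\le e(e^2+1)Kq^2\beta\le\varepsilon/2.$$
Together with (18), this yields $\|Q-S_K\|_1\le\varepsilon$.

The polynomial $Q$ has the form $P_1(\tilde v)-x^KP_2(\tilde v)$, where $P_1$ and $P_2$ have degree at most $q$. By Lemmas 7 and 8, it costs $O(\sqrt q+n/\log n)$ further products. The total is
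$$n+O\bigl(n^{2/3}+\log\log(K/\varepsilon)+\sqrt q+n/\log n\bigr).$$
Since $n=\lg K+O(1)$ and $\sqrt q=O\bigl(\sqrt{\log K}+\sqrt{\log(1/\varepsilon)}\bigr)$, this is the stated bound. If $K$ is a power of two, $x^K$ is already available and the term $n/\log n$ is absent. ∎
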